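\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\EOL}{\textsc{End-of-Line}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}

\begin{document}

\title{Parameterized Complexity and Approximability of Nash Equilibria
in Unbalanced Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of finding a Nash equilibrium of a $k\times n$
bimatrix game, with $k$ as the parameter. Support enumeration takes time
$n^{O(k)}$, and Hermelin, Huang, Kratsch and Wahlstr\"om asked whether
time $f(k)n^{O(1)}$ is possible. We give a negative answer: if \EOL{}
requires time exponential in the number of gates of its circuits, then
finding an equilibrium requires time $n^{\Omega(k)}$. Under the usual,
weaker form of the exponential time hypothesis for PPAD, we rule out
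time $2^{{\rm poly}(k)}n^{O(k^{1-\delta})}$ for every $\delta>0$.
Both bounds hold even if the player with $k$ strategies is only trying
to guess a label of his opponent's strategy, and so has payoffs $0$ and
$1$. They extend to $\epsilon$-equilibria, for which we find that
$(1/\epsilon)^{\Theta(k)}$ is the right dependence on $\epsilon$.
All lower bounds follow from one reduction, which turns an \EOL{}
instance with $m$ gates into a game with $k$ rows and
$(k2^{m/k})^{O(1)}$ columns.
\end{abstract}

\section{Introduction}

A {\em $k\times n$ game} is a pair $(A,B)$ of rational $k\times n$
matrices. Player 1 chooses a distribution $p$ on the rows, Player 2
chooses a distribution $q$ on the columns, and they receive $p^TAq$ and
$p^TBq$, respectively. The pair $(p,q)$ is an
{\em $\epsilon$-equilibrium} if neither player can gain more than
$\epsilon$ by deviating, and a {\em Nash equilibrium} if this holds with
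$\epsilon=0$. When $\epsilon>0$, payoffs are taken to lie in $[0,1]$.
We are interested in {\em unbalanced} games, where $k$ is much smaller
than $n$. In a {\em unit vector game} \cite{SvS}, each column has a
{\em label}, which is one of the rows. Player 1 receives $1$ if he picks
the label of the column played, and $0$ otherwise.

Finding an equilibrium is PPAD-complete in general \cite{DGP,CDT}.
A $k\times n$ game, however, always has an equilibrium that uses at most
$k+1$ columns, so one can be found with $n^{O(k)}$ linear programs, as
observed by Lipton, Markakis and Mehta \cite{LMM} (see also \cite{KU}).
In 2010, Hermelin {\em et al.}\ \cite{HHKW} asked whether the problem is
fixed parameter tractable: {\em Can an equilibrium of a $k\times n$ game
be found in time $f(k)n^{O(1)}$?}

To our knowledge, no earlier hardness result answers this question.
Estivill-Castro and Parsa \cite{EP} proved that it is $W[2]$-hard to
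find an equilibrium with supports of size $k$ in an $n\times n$ game,
but such an equilibrium need not exist. PPAD-hardness says nothing
against a running time like $2^kn^{O(1)}$. Neither do the lower bounds
of Rubinstein \cite{Rub} and Golowich \cite{Gol} for approximate
equilibria, which concern games where both players have many strategies.

We build on a reduction of Hansen, Hansen, Miltersen and S{\o}rensen
\cite{HHMS}. They showed that the minmax value of a three-player game
needs time $n^{\Omega(k)}$, unless $k$-\textsc{Clique} has unexpectedly
fast algorithms, where $k$ is the number of strategies of the threatened
player. Their idea is to let this player guess a label chosen by an
opponent. The opponent must then use every label, so that a single
mixed strategy has to make $\Theta(k)$ choices, each among $n$
alternatives. We use label guessing in the same way. Since equilibria
always exist, however, the choices have to describe a fixed point
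instead of a clique, and we reduce from a total problem.

An instance of \EOL{} \cite{Pap,DGP} consists of Boolean circuits
$S,P:\{0,1\}^\nu\to\{0,1\}^\nu$ with $P(0)=0\ne S(0)$. A {\em solution}
is a vertex $w$ such that $P(S(w))\neq w$, or such that $w\ne0$ and
$S(P(w))\ne w$. The {\em size} $m$ is the number of gates, which have
fan-in at most two; inputs count as gates. We use the exponential time
hypothesis for PPAD in two forms.
\begin{description}
\item[PETH \cite{BPR,Rub}.] For some constant $a$, \EOL{} cannot be
solved in time $2^{O(m/\log^a m)}$.
\item[Linear PETH.] For some $\delta>0$, \EOL{} cannot be solved in time
$O(2^{\delta m})$.
\end{description}
The second form is stronger. It says about \EOL{} what the usual
exponential time hypothesis says about circuit satisfiability.
Appendix A explains why an assumption of this type is called for.
Our main result is that support enumeration has the right exponent, up
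to a constant factor.

\begin{theorem}\label{thm:exact}
Consider finding a Nash equilibrium of a $k\times n$ unit vector game
whose payoffs have $O(\log n)$ bits.
\begin{enumerate}
\item Under linear PETH there is $\alpha>0$ such that, for every
sufficiently large fixed $k$, this cannot be done in time
$O(n^{\alpha k})$. In particular, it cannot be done in time
$f(k)n^{o(k)}$ for any function $f$.
\item Under PETH it cannot be done in time $f(k)n^{O(k^{1-\delta})}$ for
any $\delta>0$ and any $f(k)\le 2^{2^{k^{o(1)}}}$.
\end{enumerate}
\end{theorem}

One may hope to do better by settling for an approximation. A standard
discretization removes $k$ from the exponent of $n$, at the price of
putting it in the exponent of $1/\epsilon$. We show that this price has
to be paid. Below, $L$ is the bit length of the input.

\begin{theorem}\label{thm:approx}
For $0<\epsilon\le1/2$, an $\epsilon$-equilibrium of a $k\times n$ game
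can be found in time $(1/\epsilon)^{O(k)}L^{O(1)}$. Under linear PETH it
cannot be found in time $f(k)(1/\epsilon)^{o(k)}L^{O(1)}$ for any
function $f$, even in unit vector games.
\end{theorem}

Another hope is to exploit a small number $\ell\geq2$ of distinct
payoffs. As a partial answer to their question, Hermelin {\em et al.}\
state a bound of $\ell^{O(k^2)}L^{O(1)}$, with $\ell$ counting the
payoffs of Player~1 (Theorem 4 in the arXiv version of \cite{HHKW}).
Their argument groups together columns that agree in $A$ and enumerates
sets of groups. It does not say how to choose a column within a group,
and these columns may differ in $B$. We find that the argument works
when the columns are grouped according to $B$, while the bound as stated
would refute PETH.

\begin{theorem}\label{thm:payoffs}
If Player 2 has at most $\ell$ distinct payoffs, a Nash equilibrium of a
$k\times n$ game can be found in time $\ell^{O(k^2)}L^{O(1)}$. If time
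$2^{O(k^2)}L^{O(1)}$ suffices whenever Player 1 has two distinct
payoffs, then \EOL{} can be solved in time $2^{O(m^{2/3})}$.
\end{theorem}

The upper bounds in the last two theorems are easy and are included for
comparison. All the lower bounds come from the following reduction,
which is unconditional.

\begin{theorem}\label{thm:reduction}
There is a constant $c$ such that, whenever $c\le k\le m$, an \EOL{}
instance of size $m$ can be transformed in time $(k2^{m/k})^c$ into a
$k\times n$ unit vector game with $n\le(k2^{m/k})^c$ and payoffs in
$\{0,\frac1n,\dots,1\}$. A solution of the instance can be computed in
polynomial time from any $\frac1n$-equilibrium of the game.
\end{theorem}

\section{Proofs}

We first derive Theorems \ref{thm:exact}--\ref{thm:payoffs} from
Theorem \ref{thm:reduction}. Observe that an algorithm finding
$\frac1n$-equilibria of the games of Theorem \ref{thm:reduction} in time
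$\mathcal T$ solves \EOL{} in time
\begin{equation}\label{eq:time}
(k\,2^{m/k}\,\mathcal T)^{O(1)},
\end{equation}
where the constant in the exponent is absolute.

\subsection{Proof of Theorem \ref{thm:exact}}

For fixed $k$ and $\mathcal T=O(n^{\alpha k})$, the bound
\eqref{eq:time} is $O(2^{c'(1/k+\alpha)m})$ for an absolute constant
$c'$. If $\alpha$ is small enough and $k$ is large enough, this
contradicts linear PETH.

For the second claim, let $a\ge0$ be the constant of PETH, assume that
$\delta<1$, and take $k=\lceil(\log m)^{(a+1)/\delta}\rceil$. Then
$f(k)\le2^{m^{o(1)}}$ and
$n^{O(k^{1-\delta})}\le2^{O(m/k^\delta+k\log k)}$. Hence
\eqref{eq:time} is $2^{O(m/\log^{a+1}m)}$, contradicting PETH.

\subsection{Proof of Theorem \ref{thm:approx}}

Let $M=\lceil k/\epsilon\rceil$. There are
$\binom{M+k-1}{k-1}=(1/\epsilon)^{O(k)}$ distributions $p$ whose entries
are multiples of $1/M$. For each of them we use linear programming to
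look for $q$ such that $(p,q)$ is an $\epsilon$-equilibrium. If
$(p^*,q^*)$ is a Nash equilibrium, one of the distributions has
$\|p-p^*\|_1\le\epsilon$. Replacing $p^*$ by $p$ changes each expected
payoff by at most $\epsilon/2$, so the search succeeds for this $p$.

For the lower bound, take $\epsilon=1/n$. The excluded running time
becomes $f'(k)n^{o(k)}$ for some $f'$, and the proof of Theorem
\ref{thm:exact} needed only $\frac1n$-equilibria.

\subsection{Proof of Theorem \ref{thm:payoffs}}

Group together the columns that are equal in $B$. There are at most
$\ell^k$ groups. For each set $I$ of rows and each union $J$ of at most
$k+1$ groups, we solve two linear programs. The first asks for $p$
supported in $I$ against which all columns in $J$ are best responses.
The second asks for $q$ supported in $J$ against which all rows in $I$
are best responses. Any pair found is an equilibrium. Some choice of
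$I,J$ succeeds, because some equilibrium uses at most $k+1$ columns, and
if one column of a group is a best response then so are the others.

For the second claim, use \eqref{eq:time} with
$k=\lceil m^{1/3}\rceil$.

\subsection{Proof of Theorem \ref{thm:reduction}}

We express the instance as a system of $O(k)$ fixed point equations,
rewrite the equations using convex functions, and turn the result into a
label guessing game. Several ingredients have precedents. Splitting an
assignment into $k$ parts is a standard route to $n^{\Omega(k)}$ bounds
\cite{Chen}. Embedding a path in a fixed point problem goes back to
Hirsch, Papadimitriou and Vavasis \cite{HPV}, and Rubinstein \cite{Rub}
does so using a current and a next vertex. Besides \cite{HHMS}, games
that force a player to spread out over labels appear in
\cite{Alt,DGP,CDT}. The difficulty here is that each real variable has
to carry $\Theta(m/k)$ bits, while all variables interact through only
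polynomially many (in $k2^{m/k}$) linear functions.

Let $d=\lfloor k/c_1\rfloor$, for a constant $c_1$ fixed at the end. Put
$b=\lceil m/d\rceil=O(m/k)$ and $R=2^b$. We may assume that $\nu=db$ and
that the circuits have $O(db)$ gates: add dummy bits, and let $S$ and
$P$ fix every vertex whose dummy bits are not all zero. This creates no
new solutions. We view vertices as points of $W=\{0,\dots,R-1\}^d$.
From now on $\|\cdot\|$ is the maximum norm, $x^+=\max\{x,0\}$, and
$\theta=1/100$.

\subsubsection{Systems of equations.}
A {\em system} has, for each variable $x_i$, an interval
$I_i=[\underline x_i,\overline x_i]$ with integer endpoints and an
equation $x_i=E_i(x)$. Let $T_i$ map a real number to the nearest point
of $I_i$. An {\em $\eta$-solution} is a point $x\in\prod_iI_i$ with
\[
|x_i-T_i(E_i(x))|\le\eta\qquad\text{for all }i.
\]

We restrict the right-hand sides as follows. A {\em table} is a function
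of one variable that is linear between consecutive multiples of $1/4$,
and whose values at those points are multiples of $1/8$. A {\em term} is
a sum of at most two tables, possibly of different variables. A
{\em block} is a maximum of terms. An {\em expression} is a formula in
$+,-,\max,\min$ with at most $c_0$ leaves, each of which is a block.
Here $c_0$ is an absolute constant, large enough for the formulas below.
A system of expressions has {\em size} $N$ if the integer $N$ bounds the
number of variables, the number of terms in each block, and the absolute
values of all endpoints and of all values and slopes of tables.

The {\em staircase} of an integer function $g$ is the table that equals
$g(j)$ within distance $1/4$ of each integer $j$ and is linear in
between. We write $\rho$ for the staircase of the identity, and apply it
to vectors coordinatewise.

\subsubsection{Evaluating the circuits.}
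The bits needed by one part of a circuit may come from all the other
parts. We collect them in one variable by a lexicographic comparison,
which needs only two blocks.

\begin{lemma}\label{lem:circuit}
Let $U_1,\dots,U_d$ be variables with interval $[0,R-1]$. We can add
$O(d)$ variables with their equations, forming a system of expressions
of size $(dR)^{O(1)}$, such that the following holds. The new variables
include $\hat S_1,\dots,\hat S_d$, with interval $[0,R-1]$, and in every
$\theta$-solution,
\[
u\in W\text{ and }\|U-u\|\le\tfrac14\quad\Longrightarrow\quad
\|\hat S-S(u)\|\le4\theta .
\]
The same holds for $P$.
\end{lemma}

\begin{proof}
Order the non-input gates topologically and cut them into $O(d)$ groups
of at most $b$ consecutive gates. At most $2b$ wires enter a group from
outside. For each group we introduce a variable with interval
$[0,2^{2b}-1]$. Its {\em intended value} is the integer whose binary
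digits are the values of these wires on input $u$, padded with zeros.
The intended value of $U_i$ is $u_i$ and that of $\hat S_i$ is $S(u)_i$.
We order the variables with $U$ first, then the groups, and $\hat S$
last.

Let $Z$ be a new variable and $z$ its intended value. Digit $r$ of $z$
is a function of the intended value of a single earlier variable
$x_{j(r)}$. Let $\tau_r$ be the staircase of this function, applied to
$x_{j(r)}$. Let $\beta_r(Z)$ be digit $r$ of $Z$ when $Z$ is an integer,
interpolated linearly between integers. The equation of $Z$ is
$Z=Z+\up(Z)-\down(Z)$, where
\[
\up(Z)=\max_r\,4^r(\tau_r-\beta_r(Z))^+,\qquad
\down(Z)=\max_r\,4^r(\beta_r(Z)-\tau_r)^+ .
\]
Both are blocks, since the positive parts amount to including the term
$0$.

We show by induction that $|Z-z|\le4\theta$. All earlier variables are
within $1/4$ of their intended values, so the $\tau_r$ are exactly the
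digits of $z$. Suppose that $Z<z$; the case $Z>z$ is symmetric. For an
integer $j<z$, the most significant digit where $j$ and $z$ differ shows
that $\up(j)\ge1$ and $\down(j)\le\up(j)/4$. Also
$\up(z)=\down(z)=0$. Write $Z=j+\lambda$ with $j$ an integer and
$0\le\lambda<1$, and put
\[
y=(1-\lambda)\up(j)+\lambda\up(j+1)\ \ge\ \min\{1,z-Z\}.
\]
As $\tau_r\in\{0,1\}$, each function under the two maxima is nonnegative
and linear on $[j,j+1]$. Therefore
\[
\up(Z)\ge\max\{(1-\lambda)\up(j),\lambda\up(j+1)\}\ge y/2,
\qquad \down(Z)\le y/4 .
\]
Since $z$ lies in the interval of $Z$, the truncated right-hand side
exceeds $Z$ by at least $\min\{1,z-Z\}/4$. This is at most $\theta$, and
so $z-Z\le4\theta$. \qed
\end{proof}

\subsubsection{Following the line.}
We use two vectors of variables $U,V\in[0,R-1]^d$ and two further
variables $s\in[-2,2]$ and $t\in[0,11]$. By Lemma \ref{lem:circuit} we
compute $\hat S$ from $U$ and $\hat P$ from $V$.

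Here is the intuition. The point $(s,t)$ is a clock that runs
counterclockwise around the rectangle $[-1,1]\times[2,10]$. Along the
right side, $U$ and $V$ hold the same vertex $w$. Along the top, $U$
stays at $w$ while $V$ moves to $S(w)$. Along the bottom, $V$ stays at
$S(w)$ while $U$ catches up. Each round thus traverses one edge. For the
vertex $0$ the bottom is missing, and the right side continues down to
$t=0$. The variable $t$ is pushed up on the resulting curves and pushed
down away from them.

For $x,x'\in[0,R-1]$ and real $\lambda$, define the switch
\[
\mu_\lambda(x,x')=\max\{x-R\lambda^+,\ x'-R(-\lambda)^+\}.
\]
It equals $x$ for $\lambda\le-1$, equals $x'$ for $\lambda\ge1$, and
always lies between $x$ and $x'$. Let
$\dist(U)=\max_i\min_{j\in\mathbb Z}|U_i-j|$, which is a block. We use
the abbreviations
\begin{align*}
\Phi_i&=\mu_{2s}(\hat S_i,\rho(U_i)), &
\Psi_i&=\mu_{2s}(\hat P_i,\rho(V_i)),\\
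\omega&=\max\{-s-1,\ 2-t\}, &
\zeta&=\max_i\rho(V_i)-\tfrac12,
\end{align*}
\begin{align*}
h&=\max\{s-1,\ t-10,\ \min\{\omega,\zeta\}\},\\
C&=\max\{|h|,\ \dist(V)-(t-6)^+,\ \dist(U)-(6-t)^+\}.
\end{align*}
The equations are
\begin{align}
V_i&=\min\{\mu_{t-4}(\rho(V_i),\Phi_i),\ R(t-\tfrac12)^+\},\label{eq:V}\\
U_i&=\mu_{t-8}(\Psi_i,\rho(U_i)),\label{eq:U}\\
s&=s-h,\label{eq:s}\\
t&=t+\tfrac18-C.\label{eq:t}
\end{align}
Altogether this is a system of expressions with $O(d)$ variables and
size $(dR)^{O(1)}$. The right-hand sides of \eqref{eq:V} and
\eqref{eq:U} lie in $[0,R-1]$, so they are never truncated. The second
entry of the minimum in \eqref{eq:V} has no effect when $t\ge3/2$.

\begin{lemma}\label{lem:line}
In a $\theta$-solution, let $u,v\in W$ be points nearest to $U$ and $V$.
Then $u$ or $v$ is a solution of the \EOL{} instance.
\end{lemma}

\begin{proof}
Suppose that neither is. We show that $t\le41/4$ and $C\le5\theta$. Then
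the truncated right-hand side of \eqref{eq:t} exceeds $t$ by at least
$1/8-5\theta>\theta$, which is a contradiction.

\smallskip\noindent
{\bf Case 1: \boldmath $t\le1/2$.}
By \eqref{eq:V} we have $\|V\|\le\theta$, and so $\zeta=-1/2$. As
$\omega\ge3/2$, we get $h=\max\{s-1,-1/2\}$. Thus
$s-h=\min\{1,s+1/2\}$ lies in $[-2,2]$, and \eqref{eq:s} gives
$|h|\le\theta$. The last entry of $C$ is negative, so $C\le\theta$.

\smallskip
In the other cases $t>1/2$. Then $C\le1/4$, as otherwise the truncated
right-hand side of \eqref{eq:t} would be at most $t-1/8$. Hence
$|h|\le1/4$, which gives $s\le5/4$ and $t\le41/4$. If we also know that
$s\ge-5/4$, then $s-h\in[-2,2]$, and \eqref{eq:s} gives $|h|\le\theta$.
So it is enough to prove that $s\ge-5/4$ and that the last two entries
of $C$ are at most $5\theta$.

\smallskip\noindent
{\bf Case 2: \boldmath $1/2<t\le6$.}
Here $\dist(V)\le C\le1/4$, so $\rho(V)=v$ and
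$\|\hat P-P(v)\|\le4\theta$. If $v=0$, then $\zeta=-1/2$, and
$h\ge-1/4$ forces $s\ge3/4$. If $v\neq0$, then $\zeta\ge1/2>h$, so
\[
h=\max\{|s|-1,\ 2-t,\ t-10\}.
\]
This gives $s\ge-5/4$ and $t\ge7/4$, and it gives $|s|\ge3/4$ if $t>3$.
In both situations $s\ge-5/4$.

If $t\le3$, the right-hand side of \eqref{eq:V} is $v_i$, because $v=0$
or $t\ge7/4$. So $\dist(V)\le\theta$, and the last entry of $C$ is
negative.

If $t>3$, then $|s|\ge3/4$, and the right-hand side of \eqref{eq:U} is
$\Psi_i$.
\begin{itemize}
\item For $s>0$ we have $\Psi=v$. So $\|U-v\|\le\theta$ and
$\Phi=\rho(U)=v$.
\item For $s<0$ we have $v\ne0$ and $\Psi=\hat P$. So
$\|U-P(v)\|\le5\theta$, and $\Phi=\hat S$ is within $4\theta$ of
$S(P(v))$. This vertex is $v$, because $v$ is nonzero and is not a
solution.
\end{itemize}
Either way $\dist(U)\le5\theta$. The right-hand side of \eqref{eq:V}
lies between $v_i$ and $\Phi_i$, so also $\dist(V)\le5\theta$.

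\smallskip\noindent
{\bf Case 3: \boldmath $t>6$.}
Here $\dist(U)\le C\le1/4$, so $\rho(U)=u$ and
$\|\hat S-S(u)\|\le4\theta$. The right-hand side of \eqref{eq:V} is
$\Phi_i$.

Suppose for the moment that $s\le-1/2$. Then $\Phi=\hat S$, so
$\|V-S(u)\|\le5\theta$ and $\rho(V)=v=S(u)$. Since $u$ is not a
solution, $P(v)=u$. We cannot have $v=0$, since this would give
$u=P(0)=0$ and then $S(0)=0$. So $\zeta\ge1/2$, and $h\le1/4$ forces
$\omega\le1/4$. It follows that $s\ge-5/4$ throughout Case 3.

If $t\ge9$, the right-hand side of \eqref{eq:U} is $u_i$. So
$\dist(U)\le\theta$, and the middle entry of $C$ is negative.

If $t<9$, then both $t-10$ and $2-t$ are less than $-1$, so $h\ge-1/4$
forces $|s|\ge3/4$.
\begin{itemize}
\item For $s>0$ we have $\Phi=u$. So $\|V-u\|\le\theta$ and
$\Psi=\rho(V)=u$.
\item For $s<0$ we saw that $\|V-v\|\le5\theta$ and $P(v)=u$. So
$\Psi=\hat P$ is within $4\theta$ of $u$.
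\end{itemize}
Either way $\dist(V)\le5\theta$. The right-hand side of \eqref{eq:U}
lies between $\Psi_i$ and $u_i$, so also $\dist(U)\le5\theta$. \qed
\end{proof}

\subsubsection{Making the equations convex.}
By choosing a best response, Player 2 evaluates a maximum of affine
functions, so we need equations of that shape. A {\em convex system of
size $N$} has at most $N$ variables, endpoints of absolute value at most
$N$, and equations
\[
x_i=x_i+F_i^1(x)-F_i^0(x).
\]
Each $F_i^\sigma$ is a maximum of at most $N$ affine functions, whose
coefficients (including the constant one) are multiples of $1/16$ of
absolute value at most $N$.

\begin{lemma}\label{lem:convex}
A system of expressions of size $N$ can be transformed in time
$N^{O(1)}$ into a convex system of size $N'=N^{O(1)}$ with twice as many
variables, such that every $(1/N')$-solution of the new system restricts
to a $\theta$-solution of the old one.
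\end{lemma}

\begin{proof}
Let $\kappa$ interpolate $x^2$ linearly between multiples of $1/4$. It
is convex, and its slope increases by $1/2$ at each such point. For
every $x_j$, add a variable $w_j\in[0,N^2]$ with the equation
$w_j=w_j+\kappa(x_j)-w_j$, which has the required form. In an
$\eta$-solution, $|w_j-\kappa(x_j)|\le\eta$.

In each expression $E_i$, replace every table $g(x_j)$ by
\[
\bigl(g(x_j)+4N\kappa(x_j)\bigr)-4Nw_j .
\]
The slope of $g$ decreases by at most $2N$ at any point, so
$g+4N\kappa$ is convex on $I_j$. The replacement is therefore a maximum
of $O(N)$ affine functions of $(x_j,w_j)$. Consequently each term
becomes a maximum of $O(N^2)$ affine functions, and each block a maximum
of $O(N^3)$.

Differences of such maxima are closed under sums and negation. They are
also closed under $\max$, and hence under $\min$, by the familiar
identity
\[
\max\{F-G,\,F'-G'\}=\max\{F+G',\,F'+G\}-(G+G').
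\]
Each operation increases the number and the magnitude of the affine
functions at most polynomially, and an expression has only constantly
many operations. So the modified $E_i-x_i$ can be written as
$F_i^1-F_i^0$ within the stated bounds. All coefficients are multiples
of $1/16$, as this is true of the linear pieces of $\kappa$ and of the
tables.

In an $\eta$-solution, the replacement changes a table by at most
$4N\eta$, a block by at most $8N\eta$, and an expression by at most
$8c_0N\eta$. It remains to take $N'\ge(8c_0N+1)/\theta$. \qed
\end{proof}

\subsubsection{The game.}
An equilibrium is {\em $\gamma$-well-supported} if every pure strategy
in use is within $\gamma$ of being a best response.

\begin{lemma}\label{lem:game}
Given a convex system of size $N$ with $K$ variables and an integer
$k\ge2K$, we can construct in time $(kN)^{O(1)}$ a $k\times n$ unit
vector game with $n=N^{O(1)}$ and payoffs in $\{0,\frac1n,\dots,1\}$,
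such that a $(1/N)$-solution can be computed in polynomial time from any
$\frac1n$-equilibrium.
\end{lemma}

\begin{proof}
There is a row $(i,\sigma)$ for each variable $x_i$ and each
$\sigma\in\{0,1\}$. The other $k-2K$ rows are not the label of any
column. For a mixed strategy $p$ of Player 1, put
\[
p_i=p_{i,0}+p_{i,1},\qquad
\tilde x_i=\underline x_i+(\overline x_i-\underline x_i)Kp_{i,1}.
\]
Let $H=72N^9$. For each affine function $\varphi$ in the maximum
$F_i^\sigma$ we create a column with label $(i,\sigma)$, for which the
expected payoff of Player 2 is
\[
\varphi(\tilde x)-Hp_i .
\]
This is an affine function of $p$, so its values at the pure strategies
define the column. Since $|\tilde x_i|\le3N^2$, we always have
$|\varphi(\tilde x)|\le4N^4$.

Let $\gamma=1/(4N)$ and consider a $\gamma$-well-supported equilibrium.
Player 2 uses some label with probability at least $1/(2K)>\gamma$.
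Hence Player 1 guesses only labels that have positive probability. In
particular he uses none of the extra rows, and $\sum_ip_i=1$. Moreover,
if he guesses $(i,\sigma)$, some column with this label is within
$\gamma$ of being a best response. That is,
\begin{equation}\label{eq:guess}
p_{i,\sigma}>0\quad\Longrightarrow\quad
F_i^\sigma(\tilde x)-Hp_i\ \ge\ F_j^{\sigma'}(\tilde x)-Hp_j-\gamma
\quad\text{for all }j,\sigma' .
\end{equation}

First apply \eqref{eq:guess} with $p_i$ largest and $p_j$ smallest. This
gives $H(p_i-p_j)\le9N^4$, and hence $|Kp_i-1|\le9N^5/H<1$ for every
$i$. So all $p_i$ are positive, and we may define
\[
x_i=\underline x_i+(\overline x_i-\underline x_i)\,p_{i,1}/p_i\ \in I_i .
\]
Then $\|x-\tilde x\|\le18N^6/H$, and therefore
\[
|F_i^\sigma(x)-F_i^\sigma(\tilde x)|\le18N^8/H=\gamma .
\]

Next apply \eqref{eq:guess} with $j=i$, and write
$D_i=F_i^1(x)-F_i^0(x)$. If $p_{i,0}>0$ then $D_i\le3\gamma$, and if
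$p_{i,1}>0$ then $D_i\ge-3\gamma$. Thus $D_i>1/N$ implies
$x_i=\overline x_i$, and $D_i<-1/N$ implies $x_i=\underline x_i$. In all
cases $|x_i-T_i(x_i+D_i)|\le1/N$, so $x$ is a $(1/N)$-solution.

It remains to normalize the game. The payoffs of Player 2 are multiples
of $1/16$ of absolute value at most $76N^9$. Add $76N^9$ to them and
divide by $Y=152N^9$. With $\epsilon=\gamma/Y$, an
$\epsilon$-well-supported equilibrium of the new game is
$\gamma$-well-supported in the old one. Such an equilibrium can be
computed from any $(\epsilon^2/8)$-equilibrium (see Appendix A).
Finally, duplicate columns until their number $n$ is a multiple of $16Y$
and is at least $8/\epsilon^2$. \qed
\end{proof}

To finish, we apply Lemmas \ref{lem:convex} and \ref{lem:game} to the
system of Lemma \ref{lem:line}. The convex system has $K=O(d)$
variables, and we choose $c_1$ so that $2K\le c_1d\le k$. The number of
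columns and the time for the construction are
$(kR)^{O(1)}=(k2^{m/k})^{O(1)}$. A $\frac1n$-equilibrium yields a
$\theta$-solution of the first system, and by Lemma \ref{lem:line} one
of the two vertices read from it solves the instance. This proves
Theorem \ref{thm:reduction}.

\section{Conclusions and open problems}

The reduction also limits algorithms for games of small rank. If both
payoff matrices have rank at most $k$, an equilibrium can be found with
$n^{O(k)}$ linear programs \cite{LMM}. If $A+B$ has fixed rank, there is
a polynomial time approximation scheme \cite{KT}. Duplicating rows makes
our games square while keeping all three ranks at most $k$, so we obtain
the following.

\begin{corollary}
Under linear PETH, there is no algorithm that finds an
$\epsilon$-equilibrium in time $f(k)(L/\epsilon)^{o(k)}$ for all square
games in which $A$, $B$ and $A+B$ have rank at most $k$.
\end{corollary}

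Two questions remain. First, when both players have 0-1 payoffs,
Theorem \ref{thm:payoffs} gives time $2^{O(k^2)}L^{O(1)}$, and we do not
know whether the quadratic exponent is needed. Second, we need the
linear form of PETH to exclude arbitrary functions $f$, since the usual
form excludes only those in the second part of Theorem \ref{thm:exact}.
It would be good to rely only on a lower bound of $2^{\Omega(\nu)}$ for
\EOL{} with $\nu$ input bits and circuits of polynomial size.

\section*{Appendix A: Total problems and approximate equilibria}

We collect here some standard background.

\paragraph{The choice of hypothesis.}
One should not expect the problem of finding an equilibrium to be
$W[1]$-hard, by the argument of Megiddo and Papadimitriou \cite{MP}.
A reduction from $k$-\textsc{Clique}, together with equilibria of the
games it produces, would certify in time $f(k)n^{O(1)}$ that a graph has
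no $k$-clique. No such certificates are known. In the other direction,
the Lemke--Howson algorithm turns a $k\times n$ game into an \EOL{}
instance of polynomial size \cite{Pap}. Its vertices are pairs of bases,
which can be written with $O(k\log n)$ bits. So a lower bound of
$n^{\Omega(k)}$ for equilibria itself implies a lower bound for \EOL{}
that is exponential in the number of input bits.

In \cite{Rub}, the size of an instance is the length of its description.
This differs from the number of gates by a logarithmic factor, which
does not affect PETH. All our reductions are deterministic, so the
randomized forms of the hypotheses give the same bounds for randomized
algorithms.

\paragraph{Well-supported equilibria.}
The following conversion is from \cite{CDT}. Take an
$(\epsilon^2/8)$-equilibrium of a game with payoffs in $[0,1]$, where
$\epsilon\le1$. For each player, remove the pure strategies that are
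more than $\epsilon/2$ worse than a best response, and renormalize.
By Markov's inequality, the removed strategies have total probability at
most $\epsilon/4$. The payoff of every pure strategy of the other player
therefore changes by at most $\epsilon/4$, and the result is
$\epsilon$-well-supported.

\end{document}
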